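\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\bt}{{\mathord{\bowtie}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\Diamond$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[Synchrony via Sum Couplings]{Synchrony in Coupled Cell Hypernetworks:
A Short Proof via Sum Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coupling structure of a network with higher-order interactions can force
groups of cells to remain synchronized. Aguiar, Bick, and Dias showed that
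these robust synchrony patterns are the balanced colorings of the underlying
hypergraph, and that they come from the balanced colorings of its incidence
digraph. We derive both results from one lemma, whose proof is an evaluation
at a single state. The idea is to use couplings that depend only on the sum
of their inputs. These can isolate any one input pattern, and they factor
through the incidence digraph. We also show how the definition of a balanced
coloring has to be read when weights cancel.
\end{abstract}

\maketitle

\section{Introduction}

Interacting dynamical units often split into clusters whose members evolve in
unison. The theory of coupled cell networks explains when the wiring alone is
responsible: A cluster pattern is preserved by all equations compatible with a
network exactly when the corresponding coloring of the cells is
\emph{balanced}~\cite{SGP03,GST05}; see~\cite{AD18,SAH21} for weighted
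networks. To account for interactions among more than two units, Aguiar, Bick,
and Dias~\cite{ABD} introduced \emph{coupled cell hypernetworks}. Here the
state of cell~$c$ obeys
\begin{equation}\label{eq:F}
\dot x_c = F_c(x) := f(x_c)
 + \sum_{e\,:\,c\in H(e)} w_e\, Q_{\#T(e)}\big(x_c; x_{T(e)}\big),
\end{equation}
where each hyperedge~$e$ has a tail~$T(e)$, a head~$H(e)$, and a weight~$w_e$.
Their main theorem states that the robust synchrony patterns of~\eqref{eq:F}
are the balanced colorings of the hypergraph
\cite[Theorem~4.16]{ABD}.\footnote{Statement numbers and definitions
from~\cite{ABD} refer to the arXiv version.} They go on to identify these with
the projections of balanced colorings of the incidence digraph
\cite[Theorems~4.21 and~4.23]{ABD}.

In both results, the work lies in showing that a given coloring is balanced,
and~\cite{ABD} does this in two different ways. The first argument takes
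monomial couplings, restricts the equations to the synchrony subspace, splits
them by degree, and compares coefficients. The second matches input sets in
the incidence digraph. The following example shows the single argument that we
use instead.

\begin{exam}\label{ex:first}
Take four cells with real states, where $\dot x_1=f(x_1)$, $\dot x_2=f(x_2)$,
and
\begin{align*}
\dot x_3 &= f(x_3)+Q_2(x_3;x_1,x_1)+Q_2(x_3;x_2,x_2),\\
\dot x_4 &= f(x_4)+2\,Q_2(x_4;x_1,x_2).
\end{align*}
Is $\{x_3=x_4\}$ invariant for every~$Q_2$ that is symmetric in its last two
arguments? It is whenever~$Q_2$ is linear. Now consider the state
$x=(1,10,100,100)$. The states in the three tails add up to $2$, $20$,
and~$11$, and the digits of each sum record which cells make up the tail.
Choose $Q_2(z_0;z_1,z_2)=\varphi(z_1+z_2)$ with $\varphi(11)=1$ and
$\varphi(2)=\varphi(20)=0$. Then $\dot x_4-\dot x_3=2$, so the answer is no.
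\fin
\end{exam}

The contribution of this note is a proof, not a new characterization. The
interaction term of a \emph{sum coupling} as in the example is $W\varphi(Tx)$,
where~$W$ and~$T$ are the two blocks of the adjacency matrix of the incidence
digraph. Robust synchrony subspaces are invariant under such maps because the
couplings are admissible. Subspaces that come from the incidence digraph are
invariant because the maps are built from~$W$ and~$T$. Hence one lemma covers
both cases.

The ingredients have precedents. Testing a coloring against a specially built
admissible vector field is a standard device for ordinary
networks~\cite{SGP03,GST05,SAH21}. Recording a multiset in the digits of a sum
is also well known, for instance from the analysis of neural networks on sets
and graphs~\cite{Z17,XHLJ19}. Colorings of a hypergraph are related to those
of its incidence graph in~\cite{B19,SD21,BG25}, and pairs of partitions
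compatible with rectangular matrices are studied in~\cite{NSS19}. Von der
Gracht, Nijholt, and Rink~\cite{GNR23} characterize robust synchrony for a
different class of hypernetworks, with ordered tails and nonadditive inputs,
by means of polynomial vector fields. For the systems~\eqref{eq:F}, the
simplest earlier proofs that we know are those in~\cite{ABD}.

Section~\ref{sec:prelim} fixes notation for hypergraphs and polydiagonals, and
Section~\ref{sec:formalism} introduces the dynamical systems and sum
couplings. Section~\ref{sec:sync} contains the proofs, which use no result
from the works cited above. Section~\ref{sec:cancel} deals with a clause in
the original definition of balance that has to be dropped when weights cancel.
Section~\ref{sec:discussion} compares the two approaches.

\section{Preliminaries on hypergraphs and polydiagonals}\label{sec:prelim}

We begin with the combinatorial objects, following~\cite{ABD}.

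\begin{Def}
A \emph{weighted directed hypergraph}~$\Hc$ has nonempty finite sets~$C$ of
\emph{cells} and~$E$ of \emph{hyperedges}. Each $e\in E$ has a weight
$w_e\in\R$, a nonempty \emph{head} $H(e)\subseteq C$, and a
\emph{tail}~$T(e)$, which is a nonempty finite multiset of cells. Its
cardinality~$\#T(e)$ is counted with multiplicity.
\fin
\end{Def}

Define $W\in\R^{C\times E}$ by $W_{ce}=w_e$ if $c\in H(e)$ and $W_{ce}=0$
otherwise. Define $T\in\R^{E\times C}$ by letting~$T_{ec}$ be the multiplicity
of~$c$ in~$T(e)$. Thus $(Tx)_e$ is the sum of~$x$ over the tail of~$e$.

\begin{Def}
The \emph{incidence digraph}~$\Dc_\Hc$ has node set $C\sqcup E$, an edge
$c\to e$ of weight~$T_{ec}$ for each $c\in T(e)$, and an edge $e\to c$ of
weight~$w_e$ for each $c\in H(e)$. Its adjacency matrix~$A$ acts on
$\R^C\times\R^E$ by
\begin{equation}\label{eq:A}
A(x,z)=(Wz,\,Tx).
\end{equation}
An equivalence relation on $C\sqcup E$ is \emph{balanced for~$\Dc_\Hc$} if
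equivalent nodes receive the same total weight from each class.
\fin
\end{Def}

Given an equivalence relation~$\sim$ on a finite set~$S$ and a vector
space~$V$, the associated \emph{polydiagonal} is
\[
\Delta_\sim(V)=\{\,x\in V^S \mid x_s=x_t \text{ whenever } s\sim t\,\}.
\]
Applying the same map $V\to V$ to every component sends a polydiagonal into
itself. We abbreviate $\Delta_\sim=\Delta_\sim(\R)$. This space is spanned by
the indicator vectors~$\one_K$ of the classes~$K$. In~$\Dc_\Hc$, the total
weight that a node~$u$ receives from~$K$ is $(A\one_K)_u$. Therefore
\begin{equation}\label{eq:digraph}
\sim\text{ is balanced for }\Dc_\Hc
\quad\Longleftrightarrow\quad A\Delta_\sim\subseteq\Delta_\sim .
\end{equation}

\section{Hypernetwork dynamics and sum couplings}\label{sec:formalism}

A \emph{hypernetwork} on~$\Hc$ is obtained by giving all cells the same phase
space $V=\R^d$, $d\ge1$, and the same smooth internal dynamics
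$f\colon V\to V$.

\begin{Def}
An \emph{admissible family} consists of a smooth map
$Q_k\colon V^{k+1}\to V$ for each tail cardinality~$k$ in~$\Hc$, where~$Q_k$
is symmetric in its last~$k$ arguments and not identically zero. It defines
an \emph{admissible vector field}~$F$ on~$V^C$ by~\eqref{eq:F}, in which
$x_{T(e)}$ lists the states in the tail with multiplicity. A polydiagonal
in~$V^C$ is a \emph{synchrony subspace} if it is flow-invariant for all
admissible vector fields.
\fin
\end{Def}

A linear subspace~$\Delta$ is flow-invariant for~$F$ exactly when
$F(\Delta)\subseteq\Delta$. For one direction, differentiate solutions at time
zero. For the other, solve the equation within~$\Delta$ and use uniqueness.

\begin{exam}[Sum couplings]
Let $\varphi\colon\R\to\R$ be smooth and not identically zero, and let it act
on vectors and matrices entry by entry. Then
\[
Q_k(z_0;z_1,\dotsc,z_k)=\varphi(z_1+\dotsb+z_k),
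\]
with the same~$\varphi$ for all~$k$, is an admissible family. Regard
$x\in V^C$ as a matrix with rows~$x_c$, and let~$f$ act on each row. The
vector field is then
\begin{equation}\label{eq:sum}
F(x)=f(x)+W\varphi(Tx).
\end{equation}
The second term acts on each of the~$d$ columns of~$x$ separately.
\fin
\end{exam}

\section{Synchrony and balanced relations}\label{sec:sync}

Which polydiagonals are synchrony subspaces? We first show that sum couplings
detect balance, and then deduce the two characterizations.

\subsection{Input patterns}

Let~$\bowtie$ be an equivalence relation on~$C$ with classes
$C_1,\dotsc,C_p$.

\begin{Def}\label{def:balanced}
The \emph{pattern} of a hyperedge~$e$ is $m(e)=(m_1(e),\dotsc,m_p(e))$,
where~$m_i(e)$ counts the members of~$T(e)$ in~$C_i$ with multiplicity. For
each pattern~$m$ that occurs in~$\Hc$, let~$E_m$ be the set of hyperedges with
that pattern. The \emph{weight of~$m$ on a cell~$c$} is
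\[
w(c,m)=\sum_{e\in E_m\,:\,c\in H(e)}w_e=(W\one_{E_m})_c ,
\]
where an empty sum is zero. The relation~$\bowtie$ is \emph{balanced} if every
pattern has the same weight on equivalent cells, that is, if
$W\one_{E_m}\in\Delta_\bt$ for all~$m$.
\fin
\end{Def}

This is the notion in~\cite{ABD}, with a pattern of total weight zero treated
as absent. Section~\ref{sec:cancel} shows that this reading is necessary.

\begin{lemma}\label{lem:key}
Suppose that $W\varphi(Tx)\in\Delta_\bt$ for all $x\in\Delta_\bt$ and all
smooth $\varphi\not\equiv0$. Then~$\bowtie$ is balanced.
\end{lemma}

\begin{proof}
Take an integer~$b$ larger than every tail cardinality, and let~$x$
equal~$b^{i-1}$ on~$C_i$. Then $(Tx)_e=\sum_i m_i(e)\,b^{i-1}$ is the integer
with base-$b$ digits~$m(e)$, so the sets~$E_m$ are the level sets of~$Tx$.
Given~$m$, let~$\varphi$ be a bump function equal to~$1$ at the value of~$Tx$
on~$E_m$ and to~$0$ at all other integers. Then $\varphi(Tx)=\one_{E_m}$, and
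so $W\one_{E_m}\in\Delta_\bt$.
\end{proof}

\subsection{Robust synchrony}

The main theorem \cite[Theorem~4.16]{ABD} now follows. We state it for each
hypernetwork on~$\Hc$ separately, which implies the version that quantifies
over all of them.

\begin{thm}\label{thm:main}
Consider a hypernetwork on~$\Hc$ with any phase space~$V$ and any internal
dynamics~$f$. Then $\Delta_\bt(V)$ is a synchrony subspace if and only
if~$\bowtie$ is balanced.
\end{thm}

\begin{proof}
Let $\Delta_\bt(V)$ be a synchrony subspace. It is mapped into itself by the
vector fields~\eqref{eq:sum} and by~$f$, hence by $x\mapsto W\varphi(Tx)$. The
first column gives the hypothesis of Lemma~\ref{lem:key}, so~$\bowtie$ is
balanced.

Conversely, let $x\in\Delta_\bt(V)$ equal~$y_i$ on~$C_i$. Write~$y^m$ for the
list with~$m_i$ copies of each~$y_i$, and~$|m|$ for its length. By the
symmetry of the~$Q_k$,
\begin{equation}\label{eq:restricted}
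F_c(x)=f(x_c)+\sum_m w(c,m)\,Q_{|m|}(x_c;y^m).
\end{equation}
If~$\bowtie$ is balanced, the right-hand side depends only on the class
of~$c$, so $F(x)\in\Delta_\bt(V)$.
\end{proof}

\begin{rem}
For balanced~$\bowtie$, form the \emph{quotient} hypergraph on
$\{1,\dotsc,p\}$ as follows. For each pattern~$m$ of a hyperedge whose head
contains some $c\in C_i$, take one hyperedge with head~$\{i\}$, tail
multiplicities~$m$, and weight~$w(c,m)$. The quotient has the same tail
cardinalities as~$\Hc$, and thus the same admissible families. Its equations
are~\eqref{eq:restricted}. Hence its admissible vector fields are exactly the
restrictions to~$\Delta_\bt(V)$ of those of~$\Hc$, as in
\cite[Theorems~4.13 and~4.17]{ABD}.
\fin
\end{rem}

\subsection{The incidence digraph}

Let~$\bowtie_\Dc$ be the equivalence relation on $C\sqcup E$ whose classes are
the sets~$C_i$ and~$E_m$. A second application of Lemma~\ref{lem:key} gives
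\cite[Theorems~4.21 and~4.23]{ABD}.

\begin{thm}\label{thm:incidence}
Let~$\Hc$ be a weighted directed hypergraph.\\
(i) If~$\bowtie$ is balanced for~$\Hc$, then~$\bowtie_\Dc$ is balanced
for~$\Dc_\Hc$.\\
(ii) If~$\sim$ is balanced for~$\Dc_\Hc$, then its restriction to~$C$ is
balanced for~$\Hc$.\\
(iii) The polydiagonal $\Delta_\bt(V)$ is a synchrony subspace if and only
if~$\bowtie$ is the restriction to~$C$ of an equivalence relation~$\sim$ on
$C\sqcup E$ with $A\Delta_\sim\subseteq\Delta_\sim$.
\end{thm}

\begin{proof}
(i) A hyperedge~$e$ receives weight~$m_i(e)$ from~$C_i$, a cell~$c$ receives
weight~$w(c,m)$ from~$E_m$, and there are no other inputs. These numbers
depend only on the classes of~$e$ and~$c$.

(ii) The projections of~$\Delta_\sim$ to~$\R^C$ and~$\R^E$ are the
polydiagonals~$\Delta_C$ and~$\Delta_E$ of the restrictions of~$\sim$ to~$C$
and~$E$. By~\eqref{eq:A} and~\eqref{eq:digraph}, for every~$\varphi$ we have
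maps
\[
\Delta_C\xrightarrow{\ T\ }\Delta_E\xrightarrow{\ \varphi\ }\Delta_E
\xrightarrow{\ W\ }\Delta_C .
\]
Now apply Lemma~\ref{lem:key}.

(iii) Combine (i), (ii), and~\eqref{eq:digraph} with Theorem~\ref{thm:main}.
\end{proof}

\section{Weights that cancel---a case study}\label{sec:cancel}

This section is not needed for the proofs above. It compares
Definition~\ref{def:balanced} with the literal wording of
\cite[Definitions~4.5 and~4.6]{ABD}.

Let $P(c)=\{\,m(e)\mid c\in H(e)\,\}$. Call~$\bowtie$ \emph{strictly balanced}
if it is balanced and $P(c)=P(c')$ whenever $c\bowtie c'$. The definition
in~\cite{ABD} imposes these conditions for each tail cardinality in turn,
which makes no difference since $\#T(e)=|m(e)|$. It also asks that equivalent
cells receive the same tail cardinalities~$k$, each with the same total
weight. This is automatic, as the cardinalities are the numbers~$|m|$ with
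$m\in P(c)$ and the totals are $\sum_{|m|=k}w(c,m)$. So the literal definition
is strict balance.

\begin{prop}
Suppose that $w(c,m)\neq0$ for all $c\in C$ and $m\in P(c)$, as is the case if
all weights are positive. Then~$\bowtie$ is balanced if and only if it is
strictly balanced.
\end{prop}

\begin{proof}
We have $P(c)=\{\,m\mid w(c,m)\neq0\,\}$, so the weights determine~$P(c)$.
\end{proof}

Strict balance always implies synchrony, by Theorem~\ref{thm:main}. The
converse can fail when weights cancel.

\begin{exam}
Take four cells and the hyperedges $(\{1\},\{3\})$, $(\{2\},\{3\})$, and
$(\{3\},\{3,4\})$, written as (tail, head), with weights $1$, $-1$, and~$1$.
Then $\dot x_1=f(x_1)$, $\dot x_2=f(x_2)$, and
\begin{align*}
\dot x_3&=f(x_3)+Q_1(x_3;x_1)-Q_1(x_3;x_2)+Q_1(x_3;x_3),\\
\dot x_4&=f(x_4)+Q_1(x_4;x_3).
\end{align*}
The subspace $\{x_1=x_2,\ x_3=x_4\}$ is invariant for all~$f$ and~$Q_1$. The
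relation with classes $\{1,2\}$ and $\{3,4\}$ is balanced. It is not strictly
balanced, because the pattern~$(1,0)$ lies in~$P(3)$ but not in~$P(4)$.
\fin
\end{exam}

Thus, for arbitrary real weights, a pattern of weight zero must count as
absent, as it does for weighted networks in~\cite{SAH21}. Nothing is lost by
this convention: By Theorem~\ref{thm:main}, the literal statement holds for a
given relation exactly when the two notions of balance agree on it.

\begin{rem}
Parts (i) and (ii) of Theorem~\ref{thm:incidence} also hold with strict
balance on both sides. For~$\Dc_\Hc$, strictness means that equivalent nodes
also receive edges from the same classes. In~(i), a cell~$c$ receives edges
from the~$E_m$ with $m\in P(c)$, and a hyperedge~$e$ from the~$C_i$ with
$m_i(e)>0$. In~(ii), we have $T\one_{C_i}\in\Delta_E$ for all~$i$, so
equivalent hyperedges have the same pattern. Hence the classes from which~$c$
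receives edges determine~$P(c)$.
\fin
\end{rem}

\section{Discussion}\label{sec:discussion}

The implications that start from a balanced relation on~$\Hc$ amount to
regrouping a sum, here as in~\cite{ABD}. The simplification concerns the two
converses. For the main theorem, the original argument is already short. We
replace it by an evaluation that returns the pattern weights directly, so
there is no decomposition into constituent hypernetworks, no separation by
degree, and no appeal to the linear independence of monomials. For the
incidence digraph, the separate matching of input sets and patterns is
replaced by the composition of three maps in the proof of
Theorem~\ref{thm:incidence}(ii). Both converses rest on
Lemma~\ref{lem:key}, which needs only base-$b$ notation and a bump function.

The two approaches yield different tests. The monomial argument uses one
coupling family of low degree at all states of the polydiagonal. Ours uses one
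state and one function~$\varphi$ for each pattern. It does not aim at sharp
bounds on the polynomial degree, such as those in~\cite{GNR23}.

Finally, formula~\eqref{eq:sum} explains why a linear condition on~$\Dc_\Hc$
determines robust synchrony although, by Example~\ref{ex:first}, linear
couplings on~$\Hc$ do not. A linear~$\varphi$ tests only the product~$WT$,
whereas a nonlinear~$\varphi$ placed between the two factors tests~$W$ on each
pattern separately.

\end{document}
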